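\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\st}{st}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introprop}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Dd}{\mathbb D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CU}{\mathcal U}
\newcommand{\ff}{\mathsf f}
\newcommand{\sh}{\mathsf s}
\newcommand{\be}{\mathbf e}
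\newcommand{\ts}{\widetilde\sigma}
\newcommand{\0}{\emptyset}
\renewcommand{\phi}{\varphi}

\title[Weakly o-minimal structures that are not traces]{On weakly o-minimal structures that are not traces of o-minimal ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an ordered abelian group with two automorphisms whose theory is weakly o-minimal, but which is not trace definable in any o-minimal structure. It follows that there is a weakly o-minimal real closed field that cannot be obtained from any o-minimal or non-valuational structure by adding externally definable sets, interpreting, and passing to elementarily equivalent structures.
\end{abstract}

\maketitle

\section{Introduction}

A basic way of understanding a weakly o-minimal structure is to find an o-minimal structure from which it inherits its definable sets. In this paper we show that this cannot always be done.

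All ordered structures below are dense and without endpoints. Such a structure is \emph{weakly o-minimal} if its definable subsets of the line have finitely many convex components, and a theory is weakly o-minimal if all its models are. The general theory was developed by Macpherson, Marker and Steinhorn \cite{MMS}. The classical examples, real closed valued fields among them, are expansions of o-minimal structures by convex sets \cite{BP}.

A weakly o-minimal expansion of an ordered group is \emph{non-valuational} if it has no definable convex subgroup besides the two obvious ones. Eleftheriou, Hasson and Keren \cite{EHK} compared such structures with \emph{o-minimal traces}, the structures induced on the smaller model in a dense pair. They found a non-valuational group that is not a reduct of an o-minimal trace. They left open whether there is one that is not even elementarily equivalent to such a reduct (see also \cite{BHP}). Johnson's field with a nowhere differentiable function \cite{Joh} is one, since it has an external limit in the sense of \cite{EHK}.

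These examples still come from o-minimal structures. By Wencel's theorem \cite{Wen}, every non-valuational structure is induced by an o-minimal structure on its set of definable cuts. To ask whether \emph{all} weakly o-minimal structures have an o-minimal source, one needs a notion covering all of these constructions. Walsberg's trace definability \cite{W1} is such a notion.

\begin{definition}
A structure $\CM$ is \emph{trace definable} in $\CN$ if there are $k$ and a map $\tau:M\to N^k$ such that every $\CM$-definable subset of every $M^r$ is the preimage under $\tau$ of an $\CN$-definable subset of $N^{kr}$. We call $\CM$ a \emph{generalised trace} if it is trace definable in some o-minimal structure.
\end{definition}

The map $\tau$ need not be continuous or respect the order, and its image is arbitrary. The structure $\CN$ need not expand a group. The resulting class is very large:

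\begin{fact}[\cite{W1,W2} and {\cite[Theorem 6.38]{W0}}]\label{closure}
The class of generalised traces contains all weakly o-minimal non-valuational structures. It is closed under elementary equivalence, interpretations, and expansions by externally definable sets.
\end{fact}

Our main result is:

\begin{introtheorem}\label{main}
There is an ordered abelian group with two order-preserving automorphisms, $\CG=(G,<,+,\ff,\sh)$, whose theory is weakly o-minimal and which is not a generalised trace.
\end{introtheorem}

A theorem of Halevi, Hasson and Peterzil \cite{HHP} allows us to use $\CG$ as a value group, and we obtain:

\begin{introtheorem}\label{field}
There is an expansion of a real closed field in a finite language whose theory is weakly o-minimal and which is not a generalised trace. In particular, no model of its theory is interpretable in an expansion of an o-minimal or non-valuational structure by externally definable sets.
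\end{introtheorem}

The group $\CG$ is linear, and no single one of its definable sets is responsible for Theorem \ref{main}:

\begin{introprop}\label{local}
For any finitely many $\CG$-definable sets there are $k$, a divisible ordered abelian group $\CN$ and $\tau:G\to N^k$ such that each of the sets is the preimage of an $\CN$-definable set.
\end{introprop}

So we must show that no fixed $k$ works for all definable sets. The idea is a count of parameters. The definable automorphisms of $\CG$ act on each archimedean class with real slopes, and these slopes vary independently from one class to another. We show that in an o-minimal structure the $md$ slopes of $m$ traced linear inequalities in $d$ variables can be recovered from $O_k(m+d)$ parameters. The main difficulty is that the image of $\tau$ is not definable, so traced relations can be neither composed nor differentiated.

Section 2 describes $\CG$. In Section 3 we replace traced inequalities by definable functions, and in Section 4 we find a definable approximate subtraction on the values of these functions. Section 5 differentiates and counts, using the Peterzil--Starchenko trichotomy \cite{PS}. We also use Gallai's theorem, iterated as is usual in Ramsey theory \cite{GRS}. Lemma \ref{boundary} is in the spirit of the work on standard parts in \cite{Mar}, and Lemma \ref{move} is related to the monotone cells of \cite{BGV}. For basic o-minimality we refer to \cite{vdD}.

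\section{The example}

\subsection{Weak o-minimality}
For $i\in\Zz$ let $\kappa_i=2^{|i|!}$. Let $\Gamma$ be the set of those $\gamma\in\prod_{i\in \Zz}[\kappa_i,2\kappa_i]$ whose coordinates are algebraically independent over $\Qq$. It is dense in the product. Each $\gamma\in\Gamma$ gives an embedding $a\mapsto a(\gamma)$ of the rational function field $\Lambda_0=\Qq(\ff_j:j\in\Zz)$ in $\Rr$. Enumerate $\Lambda_0^\times$ as $a_1,a_2,\dots$, and order $\Gamma$ lexicographically by the signs of $a_1(\gamma),a_2(\gamma),\dots$. Then each $a\in\Lambda_0^\times$ changes sign only finitely many times along $\Gamma$.

Order $\Zz\times\Gamma$ lexicographically. Let $G$ be the group of functions $x:\Zz\times\Gamma\to\Rr$ such that $x(i,\cdot)$ has finite support for all $i$ and vanishes for all sufficiently large $i$. The \emph{leading index} of $x\ne0$ is the maximum of its support, and $x>0$ if $x$ is positive there. Put
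\[
(\ff_jx)(i,\gamma)=\gamma_{i+j}\,x(i,\gamma),\qquad (\sh x)(i,\gamma)=x(i+1,\gamma).
\]
Let $\ff=\ff_0$ and $\CG=(G,<,+,\ff,\sh)$. Since $\sh\ff_j=\ff_{j+1}\sh$, every $\ff_j$ is $\0$-definable in $\CG$. These formulas make $G$ a vector space over the division ring $\Lambda=\Lambda_0((\sh))$ of skew Laurent series.

Call a subset of $G$ \emph{basic} if it is convex and closed under multiplication by positive rationals. Complements of basic sets are finite unions of basic sets, and $B-B'$ is basic if $B$ and $B'$ are.

\begin{lemma}\label{basic}
If $B$ is basic and $d\in\Lambda^\times$, then $d^{-1}B$ is a finite union of basic sets.
\end{lemma}
\begin{proof}
Let $a\sh^r$ be the lowest term of $d$, and write $a(i,\gamma)$ for the value of $a$ at $\ff_j=\gamma_{i+j}$. If $x$ has leading index $(i+r,\gamma)$, then $dx$ has leading index $(i,\gamma)$, and the leading coefficient is multiplied by $a(i,\gamma)$. So it suffices to see that $a(i,\gamma)$ changes sign finitely many times along $\Zz\times\Gamma$.

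For fixed $i$ this holds by the choice of the order on $\Gamma$. As $i\to+\infty$, the growth of the $\kappa_i$ makes one fixed monomial dominate in the numerator of $a$, and one in its denominator, uniformly in $\gamma$. So the sign is eventually constant. The same applies as $i\to-\infty$.
\end{proof}

\begin{proposition}\label{QE}
The $\Lambda$-vector space $G$, with predicates for all basic sets, has quantifier elimination. The theory of $\CG$ is weakly o-minimal.
\end{proposition}
\begin{proof}
By Lemma \ref{basic} it suffices to eliminate the quantifier from $\exists x\bigwedge_i x\in t_i+B_i$, where the $B_i$ are basic and the terms $t_i$ do not involve $x$. Finitely many convex subsets of a line have a common point as soon as any two do. So the formula is equivalent to $\bigwedge_{i,j}t_i-t_j\in B_j-B_i$. Hence in every model the definable subsets of the line are finite unions of translates of basic sets. Finally, $\CG$ is a reduct of this structure.
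\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The given sets are boolean combinations of conditions $\sum d_ix_i+c\in B$ with $B$ basic. Let $\tau(x)$ list the elements $dx$ for the finitely many $d$ that occur. Each $B$ is the trace of an interval in a sufficiently saturated extension $\CN$ of $(G,<,+)$.
\end{proof}

\subsection{Traced linear inequalities}
From now on we assume, towards a contradiction, that $\tau:G\to N^k$ witnesses that $\CG$ is a generalised trace. Naming parameters and passing to a reduct, we may assume that the language of $\CN$ is countable and that $\0$-definable sets are preimages of $\0$-definable sets. We work in a monster model $\CU$ of $\mathrm{Th}(\CN)$, and \emph{definable} now refers to $\CU$. A tuple is \emph{generic} over $A$ if it is $\dcl$-independent over $A$.

Put $k'=k2^k$ and fix $n$ with $2^n-1>nk'$. Let $m,d$ be positive integers, to be chosen at the end, and put $d_0=d+k$ and $m_0=m2^{d_0}$. To a matrix $\lambda\in(1,2)^{m_0\times d_0}$ we attach the linear forms
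\[
H_j(y,x)=y_0+\dots+y_n+\sum_{i=1}^{d_0}\lambda_{ji}x_i\qquad(1\le j\le m_0).
\]

\begin{lemma}\label{start}
There are formulas $\psi_1,\dots,\psi_{m_0}$ and a type $p\in S_k(\0)$ with the following property. For every rational $\lambda$ there is $\sigma:\Qq\to p(\CU)$ such that, for all $j$ and all rational $b,y,x$ with $b\neq H_j(y,x)$,
\[
\CU\models\psi_j(\sigma(0),\sigma(b),\sigma(y),\sigma(x))\iff b<H_j(y,x).
\]
\end{lemma}
\begin{proof}
Choose distinct integers $\nu(j,i)$ and let $F_{ji}=\ff_{\nu(j,i)}/\kappa_{\nu(j,i)}$. Let $\psi_j$ trace the relation
\[
b-a<\sum_l(y_l-a)+\sum_iF_{ji}(x_i-a).
\]
Take finitely many rational matrices $\lambda$, a finite $S\subseteq\Qq$ containing $0$, and finitely many formulas in $k$ variables. For each $\lambda$ choose $\gamma\in\Gamma$ with $(\gamma_{\nu(j,i)}/\kappa_{\nu(j,i)})$ so close to $\lambda$ that the two matrices give the same strict inequalities on $S$. Let $g_\lambda\in G$ be the characteristic function of $\{(0,\gamma)\}$.

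Colour $x\in G$ by the truth values of the given formulas at $\tau(x)$. Gallai's theorem says that in a finitely coloured $\Qq$-vector space every finite set $X$ has a monochromatic copy $a+sX$ with $s\in\Qq^{>0}$. Apply it to $X=\bigcup_\lambda Sg_\lambda$, and put $\sigma_\lambda(q)=\tau(a+sqg_\lambda)$. By compactness we get maps $\sigma_\lambda$, for all rational $\lambda$, whose values all have the same type.
\end{proof}

\section{From inequalities to functions}

\subsection{Homogeneous systems}
Let $E$ be the $\Qq$-vector space with basis $(\epsilon_t)_{t\in\Qq}$. We view its elements as finitely supported functions, and call the indices $t$ \emph{positions}. Let $\mathcal V$ be a finite set of variables, $Z\subseteq\Qq^{\mathcal V}$ a subspace, and $C$ a small set of parameters.

\begin{definition}
A family of maps $\sigma_v:E\to U^{k_v}$, $v\in\mathcal V$, is a \emph{homogeneous system} (for $Z$, over $C$) if the type over $C$ of any tuple $(\sigma_{v_1}(e_1),\dots,\sigma_{v_r}(e_r))$ is unchanged when
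\begin{enumerate}
\item[(H1)] an order automorphism of the set of positions is applied to all the $e_i$;
\item[(H2)] each $e_i$ is replaced by $e_i+a_{v_i}\epsilon_t$, where $a\in Z$ and $t$ is outside the supports of all the $e_i$.
\end{enumerate}
\end{definition}

For $s:\Qq\to\Qq^{>0}$ and $e\in E$ write $s\cdot e=\sum_ts(t)e(t)$.

\begin{lemma}\label{exist}
Given maps $\sigma_v:\Qq\to U^{k_v}$, there is a homogeneous system $\ts$ \emph{based on} them, in the following sense. If a formula over $C$ holds of $(\sigma_{v_i}(a_{v_i}+s\cdot e_i))_i$ for all $a\in Z$ and all $s:\Qq\to\Qq^{>0}$, then it holds of $(\ts_{v_i}(e_i))_i$.
\end{lemma}
\begin{proof}
By Gallai's theorem there is an ultrafilter on $Z\times\Qq^{>0}$ such that, for every finite colouring of $Z$ and finite $X\subseteq Z$, the set $a+sX$ is monochromatic for almost all $(a,s)$.

First allow only the positions $1,\dots,N$. Declare a formula true of $(\ts_{v_i}(e_i))_i$ if for almost all $(a^1,s_1)$, \dots, for almost all $(a^N,s_N)$, it is true of
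\[
\Bigl(\sigma_{v_i}\Bigl(\sum_{t=1}^N \bigl(a^t_{v_i}+s_te_i(t)\bigr)\Bigr)\Bigr)_i.
\]
This defines a complete type, whose realisations are based on $\sigma$. Suppose that $t$ is outside the supports, and fix the pairs with index less than $t$. The truth value obtained after the inner quantifiers is then a colouring of $a^t\in Z$. The operation in (H2) replaces $a^t$ by $a^t+s_ta$, which almost always has the same colour. So (H2) holds. Ramsey's theorem, applied to the positions, and compactness give (H1) as well.
\end{proof}

The next lemma says that a formula cannot read off a fixed set of digits of $e$.

\begin{lemma}\label{digits}
Let $\sigma$ be homogeneous, let $S$ be a finite set of positions, and let $c$ be a finite tuple of values of $\sigma$ at arguments supported in $S$. If the truth value of a formula $\theta(\sigma_v(e),c)$ over $C$ depends only on $e|_S$, then it does not depend on $e$.
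\end{lemma}
\begin{proof}
Otherwise (H1) gives pairwise disjoint copies $S_1,S_2,\dots$ of $S$, and tuples $c_i$, such that the truth value of $\theta(\sigma_v(e),c_i)$ is a non-constant function of $e|_{S_i}$. Then $\theta$ has the independence property, which is impossible in an o-minimal theory.
\end{proof}

\subsection{Eliminating the dependent variable}
We now remove the variable $b$ from the relations $b<H_j(y,x)$. It is essential that the maps used for the variables $x_i$ remain the same for all $j$.

\begin{proposition}\label{functions}
Every real matrix in $(1,2)^{m_0\times d_0}$ has an $m\times d$ submatrix $\lambda$ for which there are
\begin{itemize}
\item maps $\sigma_i:\Qq\to p(\CU)$ and $\sigma_{jl}:\Qq\to U^{k'}$, for $1\le i\le d$, $1\le j\le m$, $0\le l\le n$;
\item functions $g_j$ with values in $U$, each definable over $2k+kk'$ parameters;
\item relations ${<_j}\in\{<,>\}$,
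\end{itemize}
such that the functions
\[
G_{ji}(y,x)=g_j\bigl(\sigma_{j0}(y_0),\dots,\sigma_{jn}(y_n);\ \sigma_1(0),\dots,\sigma_i(x),\dots,\sigma_d(0)\bigr)
\]
on $\Qq^{n+1}\times\Qq$ satisfy
\begin{equation}\label{mono}
\textstyle\sum_ly_l+\lambda_{ji}x<\sum_ly'_l+\lambda_{ji}x'\ \Longrightarrow\ G_{ji}(y,x)<_jG_{ji}(y',x').
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that the matrix is rational. Give each of the variables $b_j,y_l,x_i$ the map of Lemma \ref{start}. Let $C$ consist of the value of this map at $0$, and let $Z$ be the solution space of the equations $b_j=H_j(y,x)$. Take a homogeneous system $\ts$ based on these maps.

Fix $j$, forget the other variables $b_{j'}$, and drop the index $j$. We write $\be$ for an assignment of elements of $E$ to the variables $y,x$, and $\sigma(\be)$ for the corresponding tuple of values of a system $\sigma$.

A \emph{stage of height $r$} consists of a set $J$ of at most $k-r$ columns, a homogeneous system $\sigma$, a formula $\theta$ over $C$, and $\beta\in\Qq$, such that:
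\begin{enumerate}
\item[(a)] $k_b=r$, all other $k_v$ are at most $k2^{k-r}$, and $\sigma_{x_i}=\ts_{x_i}$ for $i\notin J$;
\item[(b)] $\theta$ distinguishes $(\sigma_b(0),\sigma(\mathbf 0))$ from $(\sigma_b(\beta\epsilon_t),\sigma(\mathbf 0))$.
\end{enumerate}
By (H1) the choice of $t$ is immaterial. The system $\ts$, the formula $\psi_j$ and one of $\beta=\pm1$ give a stage of height $k$. There is no stage of height $0$.

Consider a stage of height $r$, and write $\sigma_b=(\sigma_b',z)$, where $z$ is the last coordinate. By cell decomposition, $\theta$ is a boolean combination of formulas not involving $z$ and of comparisons of $z$ with total $C$-definable functions of the other variables. If a formula of the first kind satisfies (b), we pass to a stage of height $r-1$.

Otherwise $z$ compares differently with one of these functions, $g$, at the two tuples in (b). Write $g(b,\be)$ for $g(\sigma'_b(b),\sigma(\be))$. By (H2) there are distinct relations $R_0,R_1\in\{<,=,>\}$ such that
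\begin{equation}\label{R}
\begin{aligned}
z(b)\mathrel{R_0}g(b,\be)&\quad\text{if }b=H(\be),\\
z(b)\mathrel{R_1}g(b,\be)&\quad\text{if }b=H(\be)+\beta\epsilon_t\text{ and $t$ is outside the support of }\be.
\end{aligned}
\end{equation}
For $i\notin J$, call $\be$ an \emph{$i$-tuple} if it vanishes on the variables $x_{i'}$ with $i'\notin J\cup\{i\}$.

\medskip\noindent\textbf{Case 1:} \emph{for some $i$ and some $i$-tuples $\be,\be'$, the truth value of $g(b,\be)<g(b,\be')$ depends on $b\in E$.}

By Lemma \ref{digits} it does not depend only on the restriction of $b$ to the supports of $\be$ and $\be'$. So it differs at some $b_0$ and $b_0+\beta'\epsilon_t$, with $t$ outside the supports of $b_0,\be,\be'$. Map the set of positions, preserving the order, onto an open interval around $t$ that avoids these supports. Let $\iota:E\to E$ be the induced map, and put
\[
\sigma^*_b(e)=\sigma'_b(b_0+\iota e),\qquad \sigma^*_{x_{i'}}(e)=\sigma_{x_{i'}}(\iota e)\quad(i'\notin J\cup\{i\}).
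\]
For the remaining variables put $\sigma_v^*(e)=(\sigma_v(\be_v+\iota e),\sigma_v(\be'_v+\iota e))$.

This is a homogeneous system. By (H1), after applying an automorphism of $\CU$ over $C$ we have $\sigma^*_{x_{i'}}=\ts_{x_{i'}}$ for $i'\notin J\cup\{i\}$. Together with $J\cup\{i\}$, $\beta'$ and the formula comparing the two values of $g$, it is a stage of height $r-1$.

\medskip\noindent\textbf{Case 2:} \emph{there is no such dependence.}

The descent must end in this case. Put $G(\be)=g(0,\be)$. Let $\be,\be'$ be $i$-tuples for the same $i$. We can compare $G(\be)$ with $G(\be')$ by taking $b=H(\be')$ in \eqref{R}. Reading the order of $U$ backwards if necessary, we get
\begin{equation}\label{step}
G(\be)<G(\be')\quad\text{if $H(\be')=H(\be)+\beta\epsilon_t$ and $t$ is outside the support of $\be$.}
\end{equation}

Let $[e,e']$ be the assignment with $y_0=e$, $y_1=e'$ and all other entries zero, and let $u=\epsilon_3+\epsilon_4$. By (H1), $G[0,\beta(\epsilon_1+\epsilon_2)]$ compares with $G[0,\beta u]$ as the latter compares with $G[0,\beta(\epsilon_5+\epsilon_6)]$. So for $(t,t')=(1,2)$ or for $(t,t')=(5,6)$, the inequality
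\begin{equation}\label{weak}
G[e,\beta(\epsilon_t+\epsilon_{t'})]\le G[e,\beta u]
\end{equation}
holds when $e=0$. Apply (H2) to the solutions with $b=y_0$ and all other entries zero. By the case assumption, it follows that the truth value of \eqref{weak} depends only on the restriction of $e$ to $\{t,t',3,4\}$. By Lemma \ref{digits}, \eqref{weak} holds for all $e$.

For a tuple $q$ of rationals indexed by the variables $y,x$, put $G'(q)=G(qu+[0,\beta\epsilon_t])$. Suppose that $qu$ and $q'u$ are $i$-tuples, $H(q)=\eta$ and $H(q')=\eta+\beta$. Then \eqref{step}, \eqref{weak} and \eqref{step} give, in turn,
\[
G'(q)<G[\eta u,\beta(\epsilon_t+\epsilon_{t'})]\le G[\eta u,\beta u]<G'(q').
\]
Thus $G'$ is strictly monotone in $H$ on those $i$-tuples for which $H\in\beta\Zz$, in a direction independent of $i$.

Enlarge $J$ to have $k$ elements, and set $x_i=0$ for $i\in J$. Treat the corresponding values, together with $C$ and $\sigma'_b(0)$, as parameters of $g$. Repeating coordinates, we may assume that the maps for the $y_l$ take values in $U^{k'}$. Now $G'$ has the required form, with $\sigma_i(x)=\ts_{x_i}(xu)$. This map does not depend on $j$, and takes values in $p(\CU)$.

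\medskip
Finally, approximate a real matrix by a sequence of rational ones. Having fixed a cell decomposition for each formula, only finitely many formulas can occur in the above construction. So along a subsequence the sets $J$, the formulas defining the $g_j$, and the directions of monotonicity are constant. Multiplying all arguments by a common positive integer, we can arrange that $H_j\in\beta_j\Zz$, for all $j$, on any given finite set of tuples. Compactness now gives \eqref{mono}. Among the $m_0$ rows there are $m$ with the same $J$. Keep these, and the $d$ columns outside $J$.
\end{proof}

\section{An approximate subtraction}

\subsection{Rulers}
A \emph{ruler} is a weakly monotone surjection $\pi:L\to\Rr$, where $L\subseteq U$ is convex. We call $\pi(z)$ the \emph{label} of $z$. By saturation, a strictly monotone map $t:\Qq\to U$ determines a ruler on the convex hull of its image, with $\pi(t(q))=q$.

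Given rulers $\pi_1,\dots,\pi_r$, we write $\pi$ for their product. For a definable $Y\subseteq U^r$, let $\partial Y$ be the set of $s\in\Rr^r$ such that $\pi^{-1}(O)$ meets both $Y$ and its complement for every neighbourhood $O$ of $s$. This set is closed. If it is empty then, as $\Rr^r$ is connected, $Y$ contains or misses $\prod L_i$. We say that $Y$ is \emph{monotone} on a product of convex sets if, in each coordinate, it is closed upwards or closed downwards there.

\begin{lemma}\label{boundary}
\begin{enumerate}
\item Suppose that $Y$ is monotone on $\prod L_i$ and $\partial Y\neq\0$. Then, in suitable linear coordinates, $\partial Y$ is the graph of a Lipschitz function on $\Rr^{r-1}$. Points with label above the graph are in $Y$, and points with label below it are not.
\item For every definable $Y$, the set $\partial Y$ is nowhere dense.
\end{enumerate}
\end{lemma}
\begin{proof}
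(1) Changing orientations, assume that the $\pi_i$ are increasing and $Y$ is closed upwards. Let $s\in\partial Y$. All points whose label exceeds $s$ in every coordinate lie in $Y$, and all points whose label is below $s$ in every coordinate lie outside it. So every line parallel to $(1,\dots,1)$ meets $\partial Y$ exactly once. Moreover, no difference of two points of $\partial Y$ lies in the open positive orthant, which gives the Lipschitz condition.

(2) We use induction on $r$. Partition $U^{r-1}$ into finitely many cells such that, over each open cell, $Y$ is bounded by graphs of continuous functions that are, in each variable, everywhere locally increasing, everywhere locally decreasing, or locally constant. By induction, any open box in $\Rr^{r-1}$ has an open subbox $O$ with $\pi^{-1}(O)$ inside one cell, which must be open. On $\pi^{-1}(O)\times L_r$ the set $Y$ is a boolean combination of monotone sets. Now apply (1), identifying $O$ with $\Rr^{r-1}$ coordinatewise.
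\end{proof}

A tuple in $\prod L_i$ is \emph{free} over a countable set $A$ if its label lies outside $\partial Y$ for every $A$-definable $Y$. Freeness depends only on the label, and holds for a comeagre set of labels. An $A$-definable set containing a free tuple contains the preimage of a neighbourhood of its label. In particular, free tuples are generic.

\subsection{Represented matrices}

\begin{definition}
A matrix $\lambda\in(1,2)^{m\times d}$ is \emph{$(p,K)$-represented} if there are
\begin{itemize}
\item a tuple $c_0$ of length $dk$, and tuples $c_1,\dots,c_m$ of length at most $K$;
\item increasing rulers $\pi_j:L_j\to\Rr$ and maps $\sigma_i:\Rr\to p(\CU)$;
\item $c_0c_j$-definable functions $\ominus_j$ and $h_{ji}$,
\end{itemize}
such that for all $z,z'\in L_j$ and $s\in\Rr$,
\[
\pi_j(z\ominus_jz')=\pi_j(z)-\pi_j(z')\quad\text{and}\quad \pi_j(h_{ji}(\sigma_i(s)))=\lambda_{ji}s.
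\]
\end{definition}

\begin{proposition}\label{many}
There is $K$, depending only on $k$, such that the set of $(p,K)$-represented matrices is non-meagre in $(1,2)^{m\times d}$.
\end{proposition}
\begin{proof}
It suffices to show that the submatrix $\lambda$ of Proposition \ref{functions} is represented. Indeed, finitely many preimages of a meagre set under coordinate projections cannot cover $(1,2)^{m_0\times d_0}$.

Let $c_0=(\sigma_i(0))_i$. Let $C_j$ consist of $c_0$, the parameters of $g_j$, and the tuples $\sigma_{jl}(0)$. Apply Lemma \ref{exist} over $\bigcup_jC_j$ to all the maps $\sigma_{jl}$ and $\sigma_i$. Take for $Z$ the space of vectors that vanish in the coordinates belonging to the $\sigma_{j0}$ and the $\sigma_i$. For $q\in\Qq$ abbreviate $\ts(q\epsilon_0)$ to $\ts(q)$. Note that $\ts_{j0}(0)=\sigma_{j0}(0)$ and $\ts_i(0)=\sigma_i(0)$.

Fix $j$, and let $\mathcal S$ be the set of non-empty subsets of $\{1,\dots,n\}$. For $S\in\mathcal S$ define $G_{S,i}(y,x)$ in the same way as $G_{ji}$, using $\ts$ instead of $\sigma$, except that for $l\notin S\cup\{0\}$ the $l$-th argument is the parameter $\sigma_{jl}(0)$. The function $G_S(y)=G_{S,i}(y,0)$ does not depend on $i$. Since $\ts$ is based on $\sigma$, \eqref{mono} shows that $t_S(q)=G_S(q,0,\dots,0)$ determines a ruler $\pi_S:L_S\to\Rr$, and that
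\begin{equation}\label{labels}
\pi_S(G_{S,i}(y,x))=y_0+\sum_{l\in S}y_l+\lambda_{ji}x.
\end{equation}

\medskip\noindent\textbf{Claim:} \emph{If $T\subseteq\mathcal S$ and $Y\subseteq U^T$ is $C_j$-definable, then $\partial Y$ is invariant under translation by $P_T=\{(\sum_{l\in S}y_l)_{S\in T}:y\in\Rr^n\}$.}

\medskip
Take rationals $\alpha_S<\alpha'_S$. Consider the statement that $Y$ contains the closed box with corners $(G_S(\alpha_S,y_1,\dots,y_n))_S$ and $(G_S(\alpha'_S,y_1,\dots,y_n))_S$. For one $l\ge1$, replace $\ts_{jl}(y_l)$ in it by $\ts_{jl}(e)$, with $e\in E$. By (H2) the truth value depends only on $e(0)$, so by Lemma \ref{digits} it is constant.

Hence the statement does not depend on $y_1,\dots,y_n\in\Qq$. The same holds for the complement of $Y$. By \eqref{labels}, $\partial Y$ is invariant under a dense subgroup of $P_T$. As $\partial Y$ is closed, the claim follows.

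\medskip
In the tuple $(G_S(0))_{S\in\mathcal S}$, let the arguments $\ts_{j1}(0),\dots,\ts_{jn}(0)$ vary over all of $U^{k'}$. This gives a $C_j$-definable set $X\subseteq U^{\mathcal S}$ of dimension at most $nk'<|\mathcal S|$. It has empty interior and contains a point with label $0$, so $\partial X\ne\0$.

Choose a minimal $T\subseteq \mathcal S$ for which some $C_j$-definable $Y\subseteq U^T$ has $\partial Y\neq\0$. In fewer coordinates, every $C_j$-definable set contains or misses the product of the $L_S$. So, as in the proof of Lemma \ref{boundary}(2), on $\prod_{S\in T}L_S$ the set $Y$ is a boolean combination of $C_j$-definable monotone sets. We may therefore assume that $Y$ is monotone there.

By Rademacher's theorem, $\partial Y$ has a tangent hyperplane at some point $r$. Let $\nu\neq0$ be a normal vector, pointing towards $Y$. By the claim $\nu\perp P_T$, that is, $\sum_{S\in T}\nu_S\mathbf 1_S=0$, where $\mathbf 1_S\in\Rr^n$ is the characteristic vector of $S$. Any two of these vectors are linearly independent. So $\nu$ has at least three non-zero coordinates, say at $S_1,S_2,S_3$.

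We now magnify at $r$, for all $j$ simultaneously. Choose rational vectors $r^N=r+o(1/N)$, and for each $s\in\Rr$ choose rationals $s_N\to s$. Put
\[
t^N_S(q)=t_S(r^N_S+q/N),\qquad \sigma^N_i(s)=\ts_i(s_N/N).
\]
Let $h^N_{ji}(w)$ be the result of replacing $\ts_i(x)$ by $w$ in $G_{S_1,i}(r^N_{S_1},0,\dots,0,x)$. Let $B^N$ be the box with corners $(t_S(r_S^N\pm1))_S$. Realise in $\CU$ the limit, along a non-principal ultrafilter on the indices $N$, of the joint type of all these data and of the $C_j$.

We obtain new rulers $\pi_S$, given by the limits of the $t^N_S$, and maps $\sigma_i:\Rr\to p(\CU)$. By \eqref{labels} we have $\pi_{S_1}(h_{ji}(\sigma_i(s)))=\lambda_{ji}s$. The set $Y$ is monotone on a definable box $B$ containing $\prod_{S\in T}L_S$. It contains the points $z$ with $\nu\cdot\pi(z)>0$, and no point with $\nu\cdot\pi(z)<0$.

Choose $o_S\in L_S$ with label $0$, and fix the coordinates other than $S_1,S_2,S_3$ at $o_S$. Given two of the three remaining coordinates, take the boundary point of the corresponding section of $Y$ inside $B$. This defines functions $f_1(z_2,z_3)$, $f_2(z_1,z_3)$ and $f_3(z_1,z_2)$. Each completes the labels of its arguments to a solution of $\nu_{S_1}s_1+\nu_{S_2}s_2+\nu_{S_3}s_3=0$. Hence
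\[
z\ominus_jz'=f_1\bigl(o_{S_2},f_3(z,f_2(z',o_{S_3}))\bigr)
\]
subtracts labels on $L_j=L_{S_1}$. Let $\pi_j=\pi_{S_1}$. If this ruler is decreasing, change its sign and replace $h_{ji}$ by $o_{S_1}\ominus_jh_{ji}$.

Apart from $c_0$, the number of parameters used for row $j$ is bounded in terms of $k$, $k'$ and $n$, and so in terms of $k$.
\end{proof}

\section{Counting slopes}

We now show that, for large $m$ and $d$, few matrices are represented.

\subsection{Small moves within a type}
The following lemma turns information about labels into local information.

\begin{lemma}\label{move}
Let $\tp(w/A)=\tp(w'/A)$, and let $\chi_1,\dots,\chi_s$ be $A$-definable functions into $U$ with $\chi_r(w')\ne\chi_r(w)$ for all $r$. Then every neighbourhood of $w$ contains a realisation $w^+$ of $\tp(w/A)$ such that each $\chi_r(w^+)$ lies strictly on the same side of $\chi_r(w)$ as $\chi_r(w')$.
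\end{lemma}
\begin{proof}
We use induction on $s$, for all $A$ at once. The case $s=0$ is trivial. To simplify notation, suppose that $\chi_r(w')>\chi_r(w)$ for all $r$.

Let $P$ be the set of realisations of $\tp(w/A)$. Let $X\supseteq P$ be an $A$-definable cell of least dimension on which the $\chi_r$ are continuous. By saturation $P$ is open in $X$. The set
\[
O=\{y\in X:\chi_r(y)>\chi_r(w)\text{ for all }r\}
\]
is open in $X$, and contains $w'$ but not $w$. Cells are definably connected, so every $A$-definable cell between $P$ and $X$ meets $\cl(O)\setminus O$. By saturation there is $y\in P\cap\cl(O)\setminus O$.

The set $I=\{r:\chi_r(y)=\chi_r(w)\}$ is non-empty, and $\chi_r(y)>\chi_r(w)$ for $r\notin I$. Arbitrarily close to $y$ there are points of $X$ at which all the $\chi_r$ with $r\in I$ are larger than at $y$. This is an $A$-definable property of $y$, so every point of $P$ has it.

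Now $y$ and $w$ have the same type over $A\cup\{\chi_r(w):r\in I\}$. By induction there is $y'\in P$, as close to $w$ as we wish, with $\chi_r(y')=\chi_r(w)$ for $r\in I$ and $\chi_r(y')>\chi_r(w)$ for $r\notin I$. A small perturbation of $y'$ increasing the $\chi_r$ with $r\in I$ gives $w^+$.
\end{proof}

\subsection{Directions}
A point $a\in U$ is \emph{non-trivial} if, for some open interval $I\ni a$, there is a definable continuous function on $I^2$ that is strictly monotone in each variable.

\begin{fact}[{\cite[Theorems 1.1 and 1.2]{PS}}]\label{tri}
Every non-trivial point lies in an open interval $V$ of one of the following kinds.
\begin{enumerate}
\item $V$ is the underlying ordered set of a definable real closed field $\Dd$.
\item $V$ can be identified with an interval $(-c,c)$ in an ordered vector space over an ordered division ring $\Dd$, in such a way that the partial addition is definable and every definable subset of every $V^r$ is semilinear.
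\end{enumerate}
\end{fact}

We call such a $V$ a \emph{standard interval}. Let $f$ be a definable partial function from $V^r$ to $V$, and let $a$ in its domain be generic over the parameters of $f$ and $V$. In both cases
\begin{equation}\label{diff}
f(a+u)=f(a)+\sum_i d_iu_i+o(|u|)
\end{equation}
with $d_i\in\Dd$, and $d_i\neq0$ if $f$ is strictly monotone in the $i$-th variable near $a$. In case (1) this is generic differentiability. In case (2) the error vanishes for small $u$, because $f$ is locally affine outside a set with empty interior, definable over the same parameters.

For elements $u$ and $u'\neq0$ of an ordered $\Qq$-vector space, let $\st(u/u')\in\Rr\cup\{\pm\infty\}$ be their ratio, as measured by comparing $u$ with the rational multiples of $u'$.

Let $X\subseteq V^{m\times d}$ be definable. A real array $(\rho_{ji})$, with $1\le j\le m$ and $2\le i\le d$, is a \emph{direction} of $X$ if for every $\varepsilon>0$ there are points $u\in X$, arbitrarily close to $0$, such that $u_{j1}\ne0$ and $|\st(u_{ji}/u_{j1})-\rho_{ji}|<\varepsilon$ for all $j,i$.

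\begin{lemma}\label{directions}
If $\dim X<m(d-1)$, then the set of directions of $X$ is meagre.
\end{lemma}
\begin{proof}
In case (1), let $X'$ be the image of $X$ under $u\mapsto(u_{ji}/u_{j1})$. It has empty interior. The standard part map is a ruler, and with respect to it all directions lie in $\partial X'$. So Lemma \ref{boundary} applies.

In case (2), near $0$ the set $X$ lies in finitely many linear subspaces of dimension at most $D=\dim X$. Their coefficients generate a countable division ring $\Dd_0$. Let $F\subseteq\Rr$ be the countable field of standard parts of the finite elements of $\Dd_0$. It suffices to show that every direction has transcendence degree at most $D$ over $F$.

By saturation, a direction has the form $(\st(u_{ji}/u_{j1}))$, where the $u_{ji}$ span a $\Dd_0$-space $W$ of dimension at most $D$. In the rest of this proof, ``negligible'' and ``comparable'' refer to archimedean classes. Choose a maximal family of non-zero $v_1,\dots,v_r\in W$ such that no non-trivial combination $\sum d_av_a$ is negligible relative to its largest term. Then $r\le D$. By maximality, every non-zero $u\in W$ differs from such a combination by an element negligible relative to $u$.

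Rescale the $v_a$ so that any two which have comparable non-zero multiples are themselves comparable. In each comparability class choose a representative $v$. Suppose that $u$ and $u'$ are comparable, and let $d_av_a$ run over the dominant terms of their approximations. All these $v_a$ have the same representative $v$, and the terms are comparable to a single element $cv$, with $c\in\Dd_0$. Moreover,
\[
\st(d_av_a/cv)=\st(c^{-1}d_a)\,\st(v_a/v).
\]
Thus $\st(u/u')$ lies in the field generated over $F$ by the $r$ numbers $\st(v_a/v)$.
\end{proof}

\subsection{Recovering the matrix}

\begin{proposition}\label{few}
Let $D=3dk+m(kK+1)$, and suppose that $D<m(d-1)$. Then for any $p\in S_k(\0)$ the set of $(p,K)$-represented matrices is meagre in $(1,2)^{km\times d}$.
\end{proposition}
\begin{proof}
Fix a realisation of $p$. For each $l\le k$ such that its $l$-th coordinate is non-trivial, fix a standard interval $V_l$ containing that coordinate, defined over a finite tuple $e_l$.

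Let $\lambda$ be represented. We show that, for some $l$ and some $m$ of its rows, $(\lambda_{ji}/\lambda_{j1})$ is a direction of an $e_l$-definable subset of $V_l^{m\times d}$ of dimension at most $D$. There are only countably many such sets, so Lemma \ref{directions} then finishes the proof.

\medskip\noindent\textbf{Step 1: the base point.}
Let $A=c_0c_1\dots c_{km}$. Let $A^+\supseteq A$ be countable and contain points of each $L_j$ with every rational label. We omit the index $j$ from $\ominus_j$.

If $(z,z')\in L_j^2$ is free over $A$, then on the preimage of a neighbourhood of its label, $\ominus$ is continuous and in each variable strictly monotone or constant. Looking at labels, we see that it is strictly increasing in the first variable and strictly decreasing in the second. In particular $z$, $z'$ and $z\ominus z'$ have definably homeomorphic neighbourhoods, and are non-trivial.

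For $s\in\Rr^d$ write $\sigma(s)=(\sigma_i(s_i))_i$. By the Baire and Kuratowski--Ulam theorems we can choose $s$ such that $w=(w_1,\dots,w_d)=\sigma(s)$ satisfies:
\begin{enumerate}
\item[(i)] for every $A^+$-definable $Y\ni w$, the set $\sigma^{-1}(Y)$ is somewhere dense;
\item[(ii)] for all $j,i$ and comeagre many $r\in\Rr$, pairs in $L_j^2$ with label $(\lambda_{ji}s_i,r)$ are free over $A$.
\end{enumerate}
Put $z_{ji}=h_{ji}(w_i)$. By (ii), $z_{j1}$ is non-trivial and is not in $\dcl(A)$.

Write $z_{j1}$ as an $A$-definable function of a $\dcl$-basis of $w_1$ over $A$. This function is locally continuous and strictly monotone in some basis coordinate $w_1^l$. Fixing the other coordinates, we get a local homeomorphism $\phi_j$ with $\phi_j(w_1^l)=z_{j1}$. The point $w_1^l$ is generic over the parameters of $\phi_j$, and is non-trivial. From now on we use only $m$ rows with the same $l$.

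\medskip\noindent\textbf{Step 2: auxiliary points.}
Fix $\varepsilon>0$. For $i\ge2$ choose positive rationals $q^-_{ji}<\lambda_{ji}/\lambda_{j1}<q^+_{ji}$ differing by less than $\varepsilon$. Let $N$ be an integer bounding all their numerators and denominators.

In each $L_j$ choose $8N(d-1)+1$ points $o_r$. Here and below the dependence on $j$ is suppressed. By (ii), for a comeagre set of choices of their labels, the pairs with label $(\pi_j(z_{ji}),\pi_j(z_{ji})-\pi_j(o_r))$ are free over $A$. The intermediate value theorem then gives points $a_{ir}\in L_j$ with
\[
z_{ji}\ominus a_{ir}=o_r\quad\text{and}\quad (z_{ji},a_{ir})\text{ free over }A.
\]
We also impose the following conditions, which are again comeagre in the labels of the $o_r$:
\begin{enumerate}
\item[(iii)] in each expression $o_{r_1}\ominus(o_{r_2}\ominus(\cdots\ominus o_{r_{4N}}))$ with distinct indices, every pair to which $\ominus$ is applied is free over $A$;
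\item[(iv)] every tuple obtained by choosing, for each $j$ and $r$, one of $o_r,a_{1r},\dots,a_{dr}$, is free over $Aw$.
\end{enumerate}

\medskip\noindent\textbf{Step 3: charts.}
As $w_1\models p$, the point $w_1^l$ lies in a conjugate $V$ of $V_l$. Consider the finitely many points $z_{ji}$, $o_r$, $a_{ir}$, and the values of the subexpressions in (iii). By Step 1, each lies in an open interval with a definable, continuous, strictly increasing map into $V$. We call this map its chart. At $w_1^l$ we use the identity.

Let $e$ list the parameters of $V$ and of the charts, including the endpoints of all the intervals. Every neighbourhood of $e$ contains a realisation of $\tp(e/\0)$ that is independent of $A$, $w$ and the points considered. Replace $e$ by such a realisation, close enough for the intervals still to contain their points. Then $V$ is still a conjugate of $V_l$, and the relevant generic tuples remain generic when $e$ is added to the parameters. So in these charts \eqref{diff} applies, with non-zero partial derivatives, to $\phi_j$ at $w_1^l$ and to $\ominus$ at all the pairs above.

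Let $B_{ir}>0$ be the derivative of $z\mapsto z\ominus a_{ir}$ at $z_{ji}$, and put $\rho_{ir}=B_{ir}^{-1}B_{1r}\in\Dd$.

\medskip\noindent\textbf{Step 4: test functions.}
Fix $j$. For $i=2,\dots,d$ in turn, remove from the remaining indices $r$ a set $R_i^+$ of $4N$ with the smallest values of $\rho_{ir}$, and then a set $R_i^-$ of $4N$ with the largest values. One index, $*$, is left. We have $\rho_{ir}\le\rho_{i*}$ on $R_i^+$, and $\rho_{ir}\ge\rho_{i*}$ on $R_i^-$.

Fix $i\geq 2$, and write $q^+_{ji}=n_1/n_2$. Form the nested expression of (iii) from the $o_r$ with $r\in R_i^+$. Its label is the alternating sum of their labels, and its partial derivatives $S_r$ have the same alternating signs. Split $R_i^+$ into a lower and an upper half according to the weights $W_r=|S_r|B_{ir}$, and let $W>0$ separate the two halves.

One sign occurs at least $N$ times in the lower half. The other sign then occurs at least $N$ times in the upper half. So we can choose a set $I$ of $n_1$ indices in the lower half, all of one sign, and a set $I'$ of $n_2$ indices in the upper half, all of the other sign. In the nested expression replace $o_r$ by $z\ominus a_{1r}$ for $r\in I$, and by $z'\ominus a_{ir}$ for $r\in I'$. Call the result $\chi^+_{ji}(z,z')$. Up to a common sign, its label is
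\begin{equation}\label{macro}
n_1\pi_j(z)-n_2\pi_j(z')+\text{constant},
\end{equation}
and its differential at $(z_{j1},z_{ji})$ is
\begin{equation}\label{micro}
(\delta,\delta')\mapsto\sum_{r\in I}W_r\rho_{ir}\,\delta-\sum_{r\in I'}W_r\,\delta'.
\end{equation}
Define $\chi_{ji}^-$ in the same way from $q^-_{ji}$ and $R_i^-$, but with $I$ in the upper half and $I'$ in the lower half.

Let $\bar a$ be the tuple of parameters, other than $A$, used in all the $\chi^\pm_{ji}$. At most one point is used for each $j$ and $r$. So $\bar a$ is free over $Aw$, by (iv).

\medskip\noindent\textbf{Step 5: moving the base point.}
Regard the $h_{ji}$ and the $\chi^\pm_{ji}(h_{j1},h_{ji})$ as functions on $U^{dk}$. The open cone
\[
\Omega=\{v\in(\Rr^{>0})^d: q^-_{ji}\lambda_{j1}v_1<\lambda_{ji}v_i<q^+_{ji}\lambda_{j1}v_1\text{ for all $j$ and all }i\ge2\}
\]
contains $(1,\dots,1)$. Suppose that $s''-s'\in\Omega$. From $\sigma(s')$ to $\sigma(s'')$ every $h_{ji}$ increases, while \eqref{macro} increases for $\chi_{ji}^+$ and decreases for $\chi^-_{ji}$. So each of our functions changes strictly, in a direction that does not depend on $s'$ and $s''$.

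Let $\theta(\cdot,\bar a)\in\tp(w/A\bar a)$, with $\theta$ over $A$. By freeness, $\theta(w,\cdot)$ holds throughout a box around $\bar a$ with corners in $A^+$. This is an $A^+$-definable property of $w$. By (i) it is shared by some $\sigma(s')$ and $\sigma(s'')$ with $s''-s'\in\Omega$, and both of these satisfy $\theta(\cdot,\bar a)$. By compactness, two realisations of $\tp(w/A\bar a)$ exhibit the same pattern of changes, and we may assume that the first is $w$. By Lemma \ref{move}, the second can be replaced by a realisation $w^+$ arbitrarily close to $w$.

Let $z^+_{ji}=h_{ji}(w_i^+)$. Fix $j$, and let $\delta_i>0$ be the displacement from $z_{ji}$ to $z^+_{ji}$, read in the chart. It tends to $0$ as $w^+$ tends to $w$. From $\chi^+_{ji}$ and \eqref{micro} we get
\begin{align*}
n_2W\delta_i\le\sum_{r\in I'}W_r\delta_i&\le\sum_{r\in I}W_r\rho_{ir}\delta_1+o(\delta_1+\delta_i)\\
&\le n_1W\rho_{i*}\delta_1+o(\delta_1+\delta_i).
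\end{align*}
In particular the error is $o(\delta_1)$. Together with the corresponding estimate for $\chi^-_{ji}$, this gives
\begin{equation}\label{ratio}
q^-_{ji}B_{1*}\delta_1-o(\delta_1)\le B_{i*}\delta_i\le q^+_{ji}B_{1*}\delta_1+o(\delta_1).
\end{equation}

\medskip\noindent\textbf{Step 6: the count.}
For $1\le i\le d$, let $v_{ji}$ be the solution near $w_1^l$ of
\begin{equation}\label{v}
\phi_j(v_{ji})\ominus a_{1*}=z^+_{ji}\ominus a_{i*},
\end{equation}
and put $u_{ji}=v_{ji}-w_1^l\in V$. Then $u_{ji}=M_jB_{i*}\delta_i+o(\delta_1)$, where $M_j\in\Dd^\times$ does not depend on $i$. If $w^+$ is close enough to $w$, then $u_{j1}\neq0$ and, by \eqref{ratio}, $\st(u_{ji}/u_{j1})$ is within $2\varepsilon$ of $\lambda_{ji}/\lambda_{j1}$. Also, $u$ tends to $0$ as $w^+$ tends to $w$.

Each $a_{i*}$ is an isolated solution of $z_{ji}\ominus a=o_*$, and each $v_{ji}$ is an isolated solution of \eqref{v}. So $u$ is determined, up to finitely many choices, by $A$, $w$, $w^+$ and the $m$ points $o_*$. These make up a tuple of length at most
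\[
(dk+kmK)+2dk+m=D.
\]
Let this tuple vary, and collect all the resulting $u$. We obtain a set $X$ of dimension at most $D$, defined over the parameters of $V$ by a formula that does not depend on $\varepsilon$. Conjugating those parameters to $e_l$, we get a single $e_l$-definable set that works for every $\varepsilon$. Thus $(\lambda_{ji}/\lambda_{j1})$ is one of its directions.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The theory of $\CG$ is weakly o-minimal by Proposition \ref{QE}. Suppose that $\CG$ is a generalised trace, with $k$ as above, and let $K$ be the constant of Proposition \ref{many}. Take $m=6k$ and $d>2(kK+2)$. Then $3dk+m(kK+1)<m(d-1)$. By Proposition \ref{many}, applied with $km$ rows, there is a type $p$ for which the $(p,K)$-represented matrices form a non-meagre subset of $(1,2)^{km\times d}$. This contradicts Proposition \ref{few}.
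\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Let $v$ be the natural valuation on the real closed field $\Rr((t^G))$. Expand the ordered field by the three relations $v(x)\le v(y)$, $v(y)=\ff(v(x))$ and $v(y)=\sh(v(x))$. By \cite[Theorem A.8]{HHP}, a real closed valued field stays weakly o-minimal when its value group is expanded to a weakly o-minimal structure. Applying this to a saturated elementary extension, we see that the theory of our field is weakly o-minimal. The field interprets $\CG$, so the conclusion follows from Theorem \ref{main} and Fact \ref{closure}.
\end{proof}

The number of variables in the formulas $\psi_j$ grows with $k$. By Proposition \ref{local}, no fixed finite set of formulas of $\CG$ could replace them. In the terminology of \cite{W2}, $\CG$ is \emph{locally} trace definable in an o-minimal structure. This leaves open:

\begin{question}
Is every weakly o-minimal theory locally trace definable in an o-minimal theory?
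\end{question}

\end{document}
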